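\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Smearing of the Dirac point by dilute impurities in a two--dimensional system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vicinity of the Dirac point is examined for the honeycomb lattice with identical
point impurities of a fixed potential $v$ and a low concentration $c$. The
coherent--potential approximation predicts that scattering stays weak outside an energy
domain that is exponentially narrow in $1/c$. It is proved that this domain, defined
through the product of the exact damping and the density of states, has the much larger
width $\exp[-a\ln(1/c)\ln\ln(1/c)]$. Here $a\le5$ for every $v\ne0$, and $a\ge1/30$ for
almost every $v$. The width is set by rare resonant clusters, whose number of impurities
is of the order of $\ln\ln(1/c)$. If the impurity potentials have a fixed spread, however
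narrow, the minimum of the density of states is filled at the level of a power of $c$.
\end{abstract}

\maketitle

In two dimensions a linear dispersion is the marginal case for short--range disorder.
The density of states (DOS) vanishes linearly at the Dirac point, and the corrections due
to scattering grow only logarithmically. The energy scale on which the node is affected
is therefore expected to be exponentially small. This expectation rests on the
replacement of impurities by a weak random potential. However, a low concentration $c$
does not make the individual scatterers weak. A group of $n$ impurities occurs with a
probability that is only a power of $c$, and it can have a resonance very close to the
node.

The exponentially small scale goes back to the self--consistent theory of disordered
semimetals~\cite{fradkin}. For a binary alloy with the impurity potential $v$, Skrypnyk
and Loktev~\cite{SL} used the coherent--potential approximation (CPA). Below the critical
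concentration of the spectrum rearrangement they obtained the damping
$\exp[-E_0^2/(2cv^2)]$ at the shifted Dirac point, where $E_0$ is the effective
bandwidth. They also concluded that the CPA is applicable outside a domain of the width
$\Delta_R\sim\exp[-E_0^2/(4cv^2)]$. This picture was later compared with numerical
spectra, which showed pair states above the critical concentration~\cite{PSL}, and was
extended to other defects~\cite{PLK}. The renormalization group changes the coefficient
in the exponent, but not its form~\cite{AE,OGM}. It is also known that pairs and extended
defects are resonant at the node for special potentials~\cite{wehling,basko}, and that
rare regions produce an exponentially small DOS at a three--dimensional
node~\cite{NHS}. A recent review is given in Ref.~\onlinecite{review}.

Below it is proved that at a fixed $v$ the width of this domain is not exponentially
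small, and the order of its logarithm is determined. Several tools are borrowed. The
clusters are tuned as in the greedy expansion of a number into unit
fractions~\cite{sylvester}, and remote sites are used to move a level, as in the theory
of localization for binary disorder~\cite{BK}. The correctors are those of homogenization
theory~\cite{JKO}. The induction over scales with a readjusted energy is in the spirit of
Refs.~\onlinecite{FS,BFS}, and the averaging over a single potential is that of
Ref.~\onlinecite{wegner}.

Consider the honeycomb lattice with the sublattices A and B and with unit hopping. The
origin belongs to A, and the bonds leaving it are $(1,0)$ and $(-1/2,\pm\sqrt3/2)$. In
these units $E_0^2=\sqrt3\pi$. The Hamiltonian of the Lifshits model is
\begin{equation}
H=H_0+V,\qquad (H_0u)(x)=\sum_{y\sim x}u(y),\qquad V(x)=v\omega_x ,
\end{equation}
where the independent variables $\omega_x$ equal $1$ with probability $c$ and $0$
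otherwise. Angular brackets denote the average over them. Throughout, $v\ne0$ is fixed,
$c$ is less than a threshold that depends on $v$, and $L=\ln(1/c)$. The letters $C$ and
$\kappa$ stand for large and small positive constants that depend only on $v$ and may
change from line to line.

The Green's functions (GFs) are $G(z)=(z-H)^{-1}$ and $g_z=(z-H_0)^{-1}$, with
$z=\epsilon+i\eta$. Both are symmetric matrices. For any real potential and
$0<\eta\le1$ the Combes--Thomas bound~\cite{CT} gives
\begin{equation}
|G(x,y)|\le(2/\eta)\,e^{-\kappa\eta|x-y|}. \label{CT}
\end{equation}
The sum $f(k)$ of $e^{ik\cdot d}$ over the three bonds $d$ vanishes at the Dirac points
$\pm K=(0,\pm4\pi/3\sqrt3)$, and $f(\pm K+q)=\frac{3i}2(q_x\pm iq_y)+O(q^2)$. The
equation $H_0e=0$ has four plane--wave solutions $e_a$. Each equals $e^{\pm iK\cdot y}$
on one sublattice and vanishes on the other.

The zero--energy host GF $g$ is real, satisfies $-H_0g=1$, and vanishes between sites of
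the same sublattice. For $b\in{\rm B}$ it is an average over the Brillouin zone,
\begin{equation}
g(0,b)=-\int\frac{d^2k}{|{\rm BZ}|}\frac{e^{ik\cdot b}}{f(k)}
=-\frac{\sqrt3}{\pi|b|}\cos(K\cdot b-\arg b)+O(|b|^{-2}). \label{g}
\end{equation}
To estimate this integral, split it by a smooth partition of unity into two parts, each
containing one Dirac point. The $m$th derivative of $1/f$ is $O(q^{-1-m})$, and the
linearization of $f$ leaves a remainder that is better by one power of $q$. Integration
by parts in dyadic shells of $q$ gives Eq.~(\ref{g}), and also the exact representation
\begin{equation}
g(y,x)=\sum_aF_{x,a}(y)e_a(y),\qquad |F_{x,a}(y)|\le\frac C{1+|y-x|},\qquad
|\nabla F_{x,a}(y)|\le\frac C{(1+|y-x|)^2}, \label{env}
\end{equation}
with envelopes $F_{x,a}$ defined on the whole plane. Direct integration also yields, for
small $\eta$,
\begin{equation}
\Pi_h(\eta)\equiv\sum_y|g_{i\eta}(0,y)|^2=\frac2{E_0^2}\ln\frac1\eta+O(1),\qquad
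|g_{i\eta}(x,y)-g(x,y)|\le C\eta\ln\frac1\eta. \label{host}
\end{equation}

Let us first examine isolated clusters. If impurities are added on a set $S$ of
unoccupied sites, the GF becomes
\begin{equation}
G^S=G+G1_S\,v(1-vG_{SS})^{-1}1_SG, \label{dyson}
\end{equation}
where $1_S$ is the projector on $S$ and $G_{SS}$ is the restriction of $G$ to $S$. One
more impurity at the origin divides the row $G^S(0,\cdot)$ by the \emph{detuning}
\begin{equation}
\lambda_S=1-vG^S(0,0).
\end{equation}
Take $S\subset{\rm B}$, so that the cluster is a star with its center on the other
sublattice. In the host at zero energy $g_{SS}=0$, and exactly
\begin{equation}
\lambda_S=1-v^2\sum_{b\in S}g(0,b)^2. \label{star}
\end{equation}
By Eq.~(\ref{g}), the terms $g(0,b)^2$ tend to zero, while their sum over B diverges.
This remains true if the \emph{axis sites} $b=(1+3m,0)$, $m\ge0$, are omitted. Hence for
any $v$ there is a finite set $S_0$ off the axis whose detuning is positive and as small
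as desired. Further, for every small $u>0$, Eq.~(\ref{g}) provides an axis site with
\begin{equation}
\kappa u^{-1/2}\le|b|\le Cu^{-1/2},\qquad|v^2g(0,b)^2-u|\le C_1u^{3/2}. \label{axis}
\end{equation}
If the current detuning is $\delta$, the choice $u=\delta-2C_1\delta^{3/2}$ leaves a
positive detuning not exceeding $3C_1\delta^{3/2}$. Therefore the detuning is brought
below $\delta$ by at most $\ln\ln(1/\delta)/\ln(3/2)+C$ impurities.

For a typical potential no cluster does essentially better. Let $d_n$ be the distance
from $1/v$ to the eigenvalues of all matrices $g_{SS}$ with $|S|\le n$, or unity if this
distance is larger. Here $S$ may occupy both sublattices. Then, for almost every $v$,
\begin{equation}
d_n\ge\exp(-C4^n). \label{dio}
\end{equation}
To see this, let $l_1\le\dots\le l_{m-1}$ be the edge lengths of a minimal spanning tree
of a set $S$ of $m$ sites. Give $S$ the weight $(2C_0m)^{-m}\prod_il_i^{-3}$, where
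$C_0=\sum_{x\ne0}|x|^{-3}$. There are $m^{m-2}$ labeled trees, so the weights multiplied
by $|S|$ are summable over all $S\ni0$. Consequently, for almost every $v$ there is a
$\kappa>0$ such that the distance from $1/v$ to the spectrum of each $g_{SS}$ is at least
$\kappa$ times the weight of $S$.

Now cut the edges $l_i,\dots,l_{m-1}$. The remaining pieces contain at most $i$ sites
each and are at least $l_i$ apart. Dropping the matrix elements between them changes
$g_{SS}$ by at most $Cm/l_i$ in norm. If $l_i\ge2Cm/d_i$ for some $i$, the distance from
$1/v$ to the spectrum is thus at least $d_i/2$. Otherwise every $l_i$ is less than
$2Cm/d_i$, and the bound by the weight applies. In both cases
\[
\ln(1/d_m)\le Cm\ln(2m)+3\sum_{i<m}\ln(1/d_i),
\]
and Eq.~(\ref{dio}) follows by induction.

At a finite concentration, $\langle G\rangle$ has all the symmetries of the lattice.
Translations leave a $2\times2$ block at each Dirac point. The rotation by $2\pi/3$ about
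a site multiplies the two waves of a block by different phases, so the block is diagonal,
and reflections make all four entries equal. The exact self--energy at the Dirac point is
therefore a scalar, defined by $\langle G\rangle e_a=e_a/(z-\Sigma)$. Call $\epsilon$ a
\emph{nodal energy} at the resolution $\eta$ if $\epsilon={\rm Re}\,\Sigma(\epsilon+i\eta)$.
By the spectral representation, ${\rm Re}\,(z-\Sigma)^{-1}$ has the sign of $\epsilon$
for $|\epsilon|>3+|v|$. So nodal energies exist and obey $|\epsilon|\le3+|v|$.

The state of the node is described by the damping and by the broadened DOS per site
$\rho_\eta$, both measured in units of $\eta$:
\begin{equation}
\gamma=-\frac{{\rm Im}\,\Sigma}\eta,\qquad
\Pi=\frac{\pi\rho_\eta(\epsilon)}\eta=\langle P_0\rangle,\qquad
P_x=\sum_y|G(x,y)|^2 .
\end{equation}
The CPA gives $\Pi\approx\Pi_h$ and $\gamma\approx cv^2\Pi_h$ as long as
$cv^2\Pi_h\ll1$~\cite{SL}. Let $\Delta$ be the supremum of those $\eta\le c^{1/4}$ at
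which every nodal energy has $\gamma\Pi\ge L^{-16}$. With this definition the CPA width
is still exponentially small, $\ln(1/\Delta)=c^{-1/2+o(1)}$. Put
\begin{equation}
\eta_-=\exp(-5L\ln L),\qquad\eta_+=\exp(-\tfrac1{30}L\ln L).
\end{equation}
The following three statements hold for the exact GF.

(I) \emph{For every $v\ne0$ and $0<\eta\le\eta_-$, every nodal energy has
$\gamma\Pi\ge L^{-16}$.}

(II) \emph{For almost every $v$ and $\eta_+\le\eta\le c^{1/4}$, there is a nodal energy
at which $\gamma\le c^{1/3}$ and $\Pi=[1+O(c^{1/7})]\,\Pi_h(\eta)$.}

(III) \emph{Let the impurity potentials instead be independent and uniformly distributed
in $[v,v+w]$, where $v\ne0$ and $c^{1/5}\le w\le\kappa$. Then, for all
$|\epsilon|\le c^{1/2}$ and $0<\eta\le c^{1/2}$,}
\begin{equation}
\rho_\eta(\epsilon)\ge\min\{c^{-1/2}\eta/\pi,\;c^{\,n(w)}\},\qquad
n(w)=C+3\ln\ln(1/w). \label{spread}
\end{equation}

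Statements (I) and (II) give the main result,
\begin{equation}
\frac1{30}\le\frac{\ln(1/\Delta)}{\ln(1/c)\,\ln\ln(1/c)}\le5, \label{main}
\end{equation}
with the right inequality valid for every $v\ne0$ and the left one for almost every $v$.
The threshold $L^{-16}$ may be replaced by any value between $c^{1/4}$ and $L^{-16}$. At
$\eta=\eta_-$ the CPA gives $\gamma\Pi=c^{1-o(1)}$. Hence either the damping or the DOS
exceeds its CPA value by a factor of at least $c^{-1/2+o(1)}$, although
$\eta_-\gg\Delta_R$.

To prove (I), suppose that $s=\sqrt{\gamma\Pi}<L^{-8}$ at a nodal energy with
$\eta\le\eta_-$. It will be shown that $G$ then stays close to $g$ up to very large
distances, that a star can be tuned on this background, and that such stars make $\Pi$
too large.

Introduce the correctors $\phi_a=(z-\Sigma)Ge_a$ and their fluctuating parts
$\psi_a=\phi_a-e_a$. The identity $G^\dagger G=-{\rm Im}\,G/\eta$ gives
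\begin{equation}
\langle\psi_a\rangle=0,\qquad\sum_{y\in{\rm cell}}\langle|\psi_a(y)|^2\rangle=\gamma,
\qquad(z-H)\psi_a=(V-\Sigma)e_a .
\end{equation}
The operator $z-H$ is bounded, so $\gamma\ge\kappa c$ and $P_x\ge\kappa$. Averaging the
last equation gives $\Sigma e_a=\langle V\phi_a\rangle$, whence
$|\Sigma|\le C\sqrt{c\gamma}$. It follows that
\begin{equation}
\sqrt\gamma\le Cs,\qquad\Pi\le Cs^2/c,\qquad|z|\sqrt\Pi\le Cs\sqrt c,\qquad
|z-\Sigma|\le2\eta. \label{apriori}
\end{equation}

Let $D=G-g$, and replace the plane waves in Eq.~(\ref{env}) by the correctors,
$u_x=\sum_aF_{x,a}\phi_a$. Since $H_0e_a=0$ and $(z-H)\phi_a=(z-\Sigma)e_a$,
\[
(z-H)u_x(y)=\delta_{xy}+(z-\Sigma)g(y,x)
-\sum_a\sum_{y'\sim y}[F_{x,a}(y')-F_{x,a}(y)]\psi_a(y').
\]
Apply $G$ to this equation and evaluate the result at the origin. With
$h(y)^2=\langle|G(0,y)|^2\rangle$, the Cauchy--Schwarz inequality gives
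\[
\langle|D(0,x)|\rangle\le\frac{C\sqrt\gamma}{1+|x|}
+C\sqrt\gamma\sum_y\frac{h(y)}{(1+|x-y|)^2}+C\eta\sqrt{\Pi\ln(1/\eta)} .
\]
In the last term Eq.~(\ref{CT}) was used for $|y|>\eta^{-2}$, and this term is at most
$s\eta_-^{2/3}$. We have $\sum_yh(y)^2=\Pi$, while
$\sum_{|x|\le R}(1+|x-y|)^{-2}$ has, as a function of $y$, an $\ell^2$ norm of at most
$CR\ln R$. Therefore
\begin{equation}
\Bigl\langle\sum_{|x|\le R}|D(0,x)|\Bigr\rangle\le CsR\ln R,\qquad
2\le R\le\eta_-^{-2/3}. \label{L1}
\end{equation}
By symmetry, the same bound holds around any site.

Near the center of the star a pointwise bound is needed. The disc $\mathcal O$ of the
radius $r=c^{-1/2}/10$ around the origin is free of impurities with a probability above
$0.9$. In that case $H_0D(\cdot,x)=zG(\cdot,x)$ in $\mathcal O$. Let $\chi$ be a cutoff
that equals $1$ for $|y|\le r/2$, vanishes for $|y|\ge3r/4$, and has a gradient $O(1/r)$.
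For $|b|\le r/4$, multiply the equation by $\chi(y)g(y,b)$ and sum over $y$. This gives
\begin{equation}
|D(b,x)|\le Y(x)\equiv\frac C{r^2}\sum_{y\in\mathcal O}|D(y,x)|
+C|z|\sqrt L\,\|G(\cdot,x)\|_{\mathcal O}, \label{Y}
\end{equation}
where $\|\cdot\|_{\mathcal O}$ is the $\ell^2$ norm over the disc. Using Eq.~(\ref{Y})
in both arguments, we find for $|b|,|b'|\le r/4$
\begin{equation}
|D(b,b')|\le Y_0\equiv\frac C{r^2}\sum_{y\in\mathcal O}Y(y)
+C|z|\sqrt L\,(\sqrt L+\|Y\|_{\mathcal O}). \label{Y0}
\end{equation}
Directly from the definition,
\begin{equation}
\langle\|Y\|_{\mathcal O}\rangle\le C(\sqrt\Pi+\sqrt L)+C|z|r\sqrt{L\Pi}. \label{Y2}
\end{equation}
Together with Eqs.~(\ref{apriori}) and (\ref{L1}), this yields
\begin{equation}
\langle Y_0\rangle\le CsL/r,\qquad
\Bigl\langle\sum_{|x|\le R}Y(x)\Bigr\rangle\le CsR\ln R
\quad(r\le R\le\eta_-^{-2/3}/2). \label{Yav}
\end{equation}

The rest of the star will be placed in a sequence of annuli. Put $\ell=\ln(1/\eta_-)$,
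$t_j=r^{-2}\Lambda^{-j}$ and $R_j=t_j^{-1/2}$. The large number $\Lambda$ will be fixed
at the end, and the constants $C$, $\kappa$ do not depend on it. Let $J\le\ell/2$ be the
least integer with $t_J\le\eta_-$. For $0\le j<J$, let $\Omega_j$ consist of the B sites
with $R_j/C_2\le|b|\le C_2R_j$. The constant $C_2$ is chosen below, and the annuli are
disjoint for $\Lambda>C_2^4$. Let $N_j$ be the number of impurities in $\Omega_j$, and
put
\[
W_j(x)=R_j^{-1}\sum_{y\in\Omega_j}|D(x,y)| .
\]
A site $x\in\Omega_i$ is called \emph{admissible} if it is unoccupied,
$|D(x,x)|\le\ell^{-2}$, $P_x\le c^{-2}$, and $\sum_{j>i}W_j(x)\le\ell^{-4}$. By
Eq.~(\ref{L1}) and Markov's inequality, a site fails to be admissible with a probability
of at most $C(s\ell^6+c)$. Note that $s\ell^7\le C(\ln L)^7/L$. Markov's inequality and
Eq.~(\ref{Yav}) then show that, with a probability of at least $1/2$, the configuration
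is \emph{regular} in the following sense:
\begin{itemize}
\item[(a)] $\mathcal O$ contains no impurities, and $\sum_{y\in\mathcal O}P_y\le c^{-3}$;
\item[(b)] $Y_0\le\ell^{-2}/r$, and $\sum_jR_j^{-1}\sum_{y\in\Omega_j}Y(y)\le\ell^{-4}$;
\item[(c)] in each annulus the fraction of inadmissible sites is at most $L^{-1/2}$;
\item[(d)] $\sum_jN_j/(c|\Omega_j|)\le10J$.
\end{itemize}

Fix a regular configuration and add impurities on B one by one, fewer than $\ell$ in
all. The first ones, called inner, have $|b|\le r/4$, and for them we put $R(b)=r$. They
are followed by one admissible site from each $\Omega_j$, with $R(b)=R_j$. Every new site
$b$ is required to satisfy
\begin{equation}
|D(b',b)|\le\ell^{-2}/R(b) \label{dec}
\end{equation}
for $b'=0$ and for all sites $b'$ added earlier. For inner sites this holds by (b). In
$\Omega_j$, each $b'$ has $W_j(b')\le\ell^{-4}$ and so excludes at most $R_j^2\ell^{-2}$
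sites. The total excluded fraction of the annulus is therefore $O(1/\ell)$.

Since $g$ vanishes within B, the set $S$ of the sites already added has
$\|G_{SS}\|\le1/\ell$. Equation~(\ref{dyson}) then gives
$G^S(0,b)=g(0,b)+O(1/[\ell R(b)])$. It also gives $G^S(b,b)=O(1/[\ell r])$ for an inner
site and $G^S(b,b)=O(1/\ell)$ for an outer one. Hence
\begin{equation}
\lambda_S-\lambda_{S\cup\{b\}}=\frac{v^2G^S(0,b)^2}{1-vG^S(b,b)}
=v^2g(0,b)^2+O\Bigl(\frac1{\ell\,|b|\,R(b)}\Bigr). \label{step}
\end{equation}

Write $\delta={\rm Re}\,\lambda_S$. Begin with the fixed set $S_0$, which makes $\delta$
equal to a small positive constant up to $o(1)$. Then, as long as
$\delta\ge C_3r^{-2}$, put $\mu=C_1\delta^{3/2}+\sqrt\delta/r$ and add the axis site
(\ref{axis}) with $u=\delta-2\mu$. For a large $C_3$ this site is inner and
$\mu\le\delta/10$. By Eq.~(\ref{step}), the new value of $\delta$ lies in $[\mu,3\mu]$.
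In particular, no site is chosen twice. While $\delta\ge1/r$, a step takes $\delta$ to at
most $C\delta^{3/2}$. Afterwards it takes $r^2\delta$ to at most $C\sqrt{r^2\delta}$.
The number of steps is thus at most
\[
\Bigl(\frac1{\ln(3/2)}+\frac1{\ln2}\Bigr)\ln L+C .
\]
Together with $S_0$ and the origin, this makes fewer than $4\ln L$ sites. At the end
$t_0\le\delta\le C_3t_0$.

Suppose next that $t_j\le\delta\le C_3t_j$. Consider the B sites with
\begin{equation}
\delta-3t_{j+1}\le v^2g(0,b)^2\le\delta-2t_{j+1}. \label{strip}
\end{equation}
The sites with $e^{iK\cdot b}=1$ form a shifted lattice, on which
$v^2g(0,b)^2=3v^2\cos^2(\arg b)/(\pi|b|)^2+O(|b|^{-3})$. In the sector
$|\arg b|\le\pi/4$, the condition (\ref{strip}) selects from this lattice a strip of an
area of at least $\kappa R_j^2/\Lambda$. The strip lies in $\Omega_j$ for a suitable
$C_2$, which depends on $v$ and $C_3$ only. After the inadmissible sites, the inner
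sites, and those violating Eq.~(\ref{dec}) are removed, at least
$\kappa|\Omega_j|/\Lambda$ choices remain. The error in Eq.~(\ref{step}) is
$O(t_j/\ell)\le t_{j+1}$, so each choice gives $t_{j+1}\le\delta\le4t_{j+1}$. We may
assume $C_3\ge4$ and continue.

After $J$ such steps, $0<\delta\le4\eta_-$. By Eq.~(\ref{dyson}), condition (a), and
admissibility,
\[
|{\rm Im}\,\lambda_S|=|v|\eta\sum_y|G^S(0,y)|^2
\le C\eta\ell\Bigl(P_0+\sum_{b\in S}P_b\Bigr)\le C\eta\ell c^{-3}.
\]
Thus $|\lambda_S|\le c^{-4}\eta_-$. When the last impurity is put at the origin, the
resulting configuration has
\begin{equation}
P_0\ge\kappa c^8\eta_-^{-2}. \label{big}
\end{equation}

It remains to estimate the probability $p$ of the event (\ref{big}). Identify a
configuration $\omega$ with its set of impurities. Let $\mathcal T(\omega)$ be the family
of the sets $T=S\cup\{0\}$ constructed above, with a fixed rule for the inner sites. It
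is empty if $\omega$ is not regular. The occupations are independent, and so
\begin{equation}
\Bigl\langle\sum_{T\in\mathcal T(\omega)}\Bigl(\frac c{1-c}\Bigr)^{|T|}\Bigr\rangle
=\bigl\langle\#\{T\subset\omega:\ T\in\mathcal T(\omega\setminus T)\}\bigr\rangle .
\label{count}
\end{equation}
The left side is at least $\frac12c^{4\ln L}\prod_j(\kappa c|\Omega_j|/\Lambda)$. The
count on the right vanishes outside the event (\ref{big}). A set $T$ in this count is
determined by its $J$ outer sites, since by (a) its other sites are all the remaining
impurities in $\mathcal O$. The count is therefore at most $\prod_jN_j(\omega)$. As
$|T|\le2J$ and $c|\Omega_j|\ge\kappa$, condition (d) for $\omega\setminus T$ implies
$\sum_jN_j(\omega)/(c|\Omega_j|)\le CJ$. By the inequality between the arithmetic and
geometric means, $\prod_jN_j(\omega)\le\prod_j(Cc|\Omega_j|)$. Hence
\[
p\ge\tfrac12\,c^{4\ln L}(C\Lambda)^{-J}.
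\]
Now fix $\Lambda\ge C^{10}$. We have $c^{4\ln L}=\eta_-^{4/5}$ and
$\Lambda^{-J}\ge\eta_-$, so $p\ge\frac12\eta_-^{19/10}$. Equation~(\ref{big}) gives
$\Pi\ge\kappa c^8\eta_-^{-1/10}$, which exceeds any power of $1/c$. This contradicts
Eq.~(\ref{apriori}) and proves (I).

To prove (II), take $v$ satisfying Eq.~(\ref{dio}). We compare $G$ with the host GF in
the operator norm, lowering the resolution step by step. It is convenient to use a torus
whose periods are $M$ times the primitive vectors, where $M$ is a multiple of three of
the order of $\eta_+^{-2}$. This torus supports the waves $e_a$ and keeps all the
symmetries. A quantity will be called negligible if it is less than any power of
$\eta_+$. By Eq.~(\ref{CT}), for $\eta\ge\eta_+$ the GF is negligible at distances beyond
$\xi=L^2/\eta$. The averages on the torus and on the infinite lattice thus differ
negligibly.

Put $X=G(\epsilon+i\eta)-g_{i\eta}$. The aim is to maintain the bound
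\begin{equation}
\eta\|X\|\le\alpha,\qquad c^{1/4}\le\alpha\le c^{1/6}. \label{close}
\end{equation}
It will hold outside an exceptional event whose total probability is at most
$L\eta_+^3$. Since always $\eta\|X\|\le2$, this event contributes much less than
$\alpha^2$ to the averages of $\eta X$ and of its square. If both spectral parameters are
shifted by $\zeta$, and primes mark the shifted operators, the resolvent identity gives
\begin{equation}
X'=(1-\zeta G')\,X\,(1-\zeta g'). \label{res}
\end{equation}

The energy in Eq.~(\ref{close}) can always be made nodal. Indeed, take $\zeta=t\eta$ with
real $|t|\le1$. Then $\eta\|X'\|\le4\alpha$, so at the shifted point
$\eta/(z-\Sigma)=1/(t+i)+O(\alpha)$. The real part vanishes at some $t=O(\alpha)$. At
this nodal energy Eq.~(\ref{close}) holds with $C\alpha$ in place of $\alpha$. Moreover,
for the normalized waves $e_a$ one has at a nodal energy
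\begin{equation}
i\eta\langle X\rangle e_a=-\frac\gamma{1+\gamma}\,e_a,\qquad
\bigl\langle\|\eta Xe_a\|^2\bigr\rangle=\frac\gamma{1+\gamma}. \label{ward}
\end{equation}
The second relation shows that $\gamma\le C\alpha^2$. By the first one, $\langle X\rangle$
is then of the second order in $\alpha$ at the Dirac points.

The induction starts at $\epsilon=0$ and $\eta_0=c^{1/4}$. Link two impurities if they
are closer than $\xi_0=L^2/\eta_0$, and let $n$ be the integer part of $\frac12\ln L$. A
site belongs to at most $(C\xi_0^2)^n$ linked sets of $n+1$ sites. So the probability of
a linked group of more than $n$ impurities is at most
\[
CM^2(Cc\xi_0^2)^n=\eta_+^{-4}\exp\{-[\tfrac14-o(1)]L\ln L\}\le\eta_+^3 .
\]
Outside this event, let $I$ be the set of all impurities. Up to negligible terms,
$(g_{i\eta_0})_{II}$ splits into blocks of at most $n$ sites. By Eq.~(\ref{host}), each
block differs from some $g_{SS}$ by at most $Cn\eta_0L$. Equation~(\ref{dio}) gives
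$d_n=c^{o(1)}$, because $4^n\le L^{\ln2}$. The T--matrix
$[1/v-(g_{i\eta_0})_{II}]^{-1}$ therefore has the norm $c^{-o(1)}$. The same splitting
gives $\|g_{i\eta_0}1_I\|^2\le CnL$. Hence $\eta_0\|X\|\le c^{1/4-o(1)}$, and
Eq.~(\ref{close}) holds at a nodal energy with $\alpha=c^{1/5}$.

Assume now Eq.~(\ref{close}) at a nodal energy, and pass to $\eta'=\theta\eta\ge\eta_+$
with $c^{1/50}\le\theta\le1$. In Eq.~(\ref{res}) take $\zeta=i(\eta'-\eta)$ and put
$U=1-\zeta g'$. Both outer factors have norms of at most $1/\theta$, and
$X'=UXU-\zeta X'XU$. Consequently,
\begin{equation}
\eta'\|X'\|\le\eta'\|U\langle X\rangle U\|+\eta'\|U(X-\langle X\rangle)U\|
+\alpha^2/\theta^2 . \label{split}
\end{equation}
The last term is less than $\alpha$.

The operator $\langle X\rangle$ is translationally invariant, its norm is at most
$2\alpha/\eta$, and its range is $\xi$ up to negligible terms. Its symbol is thus a
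trigonometric polynomial of a degree $O(\xi)$, much less than $M$. By Bernstein's
inequality for such polynomials, the gradient of the symbol is at most
$C\xi\alpha/\eta$. In view of Eq.~(\ref{ward}), at the distance $q$ from the nearest
Dirac point the symbol is bounded by $C(\alpha^2+\alpha\xi q)/\eta$. The symbol of $U$ is
bounded there by $1+C\eta/(\eta'+q)$. It follows that
\[
\eta'\|U\langle X\rangle U\|\le C(\alpha+\alpha^2/\theta+L^2\alpha)\le CL^2\alpha .
\]

For the fluctuating term, divide the torus into cells $Q$ of a size of the order of
$\xi$, and let $Q^*$ be the $\xi$--neighborhood of $Q$. Define $X_Q$ as $1_QX1_{Q^*}$
calculated with all impurities outside $Q^*$ removed. Replace $X_Q$ by zero whenever its
norm exceeds $2\alpha/\eta$. By Eq.~(\ref{CT}), $X-\sum_QX_Q$ is negligible on the event
(\ref{close}). The cells fall into a bounded number of classes, in each of which the sets
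$Q^*$ are disjoint and the matrices $X_Q$ are independent. In particular, always
$\|\sum_QX_Q\|\le C\alpha/\eta$, and the mean of this sum differs from $\langle X\rangle$
by at most $CL\eta_+^3/\eta$.

Within one class put $Z_Q=U(X_Q-\langle X_Q\rangle)U$. The Hilbert--Schmidt bound gives
\[
\|U1_{Q^*}\|,\ \|1_{Q^*}U\|\le1+\eta\,[\,|Q^*|\,\Pi_h(\eta')\,]^{1/2}\le CL^3 .
\]
Hence $\|Z_Q\|\le\beta=CL^6\alpha/\eta'$ and
$Z_QZ_Q^\dagger\le CL^6(\alpha/\eta)^2U1_{Q^*}U^\dagger$, with a similar bound for
$Z_Q^\dagger Z_Q$. On summing over the class, both
$\|\sum\langle Z_QZ_Q^\dagger\rangle\|$ and $\|\sum\langle Z_Q^\dagger Z_Q\rangle\|$ are
at most $\sigma^2=CL^6(\alpha/\eta')^2$. For independent $N\times N$ matrices with zero
mean that obey such bounds, the matrix Bernstein inequality (Theorem 1.6 of
Ref.~\onlinecite{tropp}) reads
\[
{\rm Prob}\Bigl\{\Bigl\|\sum_QZ_Q\Bigr\|\ge t\Bigr\}
\le2N\exp\Bigl(-\frac{t^2}{2\sigma^2+2\beta t/3}\Bigr).
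\]
For $t=L^8\alpha/\eta'$ this probability is at most $CM^2e^{-\kappa L^2}$, which is
negligible.

Thus Eq.~(\ref{split}) gives $\eta'\|X'\|\le CL^8\alpha$. After the energy is made nodal
again, Eq.~(\ref{close}) holds at the resolution $\eta'$ with $L^9\alpha$ in place of
$\alpha$. Any $\eta\ge\eta_+$ is reached by the sequence
$\eta_{k+1}=\max(c^{1/50}\eta_k,\eta)$ in at most $2\ln L$ steps. All along it
$\alpha\le c^{1/5}L^{18\ln L}=c^{1/5-o(1)}$, so the induction closes and
$\gamma\le c^{1/3}$.

To find $\Pi$, let $x_1\le x_2\le\dots$ be the distances of the eigenvalues of $H$ from
the final nodal energy $\epsilon$, and let $x_i^0$ be the distances of those of $H_0$
from zero. The $k$th nodal energy differs from $\epsilon$ by at most $c^{1/6}\eta_k$, and
$|\epsilon|\le c^{1/6}\eta_0$. Equation~(\ref{close}) bounds the differences between the
ordered singular values of the two GFs. It follows that
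\[
x_i^2+\eta_k^2=[(x_i^0)^2+\eta_k^2]\,[1+O(c^{1/7})]\qquad
\text{for }x_i^0\le c^{-1/50}\eta_k .
\]
If $x_i^0\le\eta$, use the last $k$. If $\eta<x_i^0\le\eta_0$, use a $k$ with
$\eta_k\le x_i^0\le c^{-1/50}\eta_k$. In both cases $x_i^2+\eta^2$ equals
$(x_i^0)^2+\eta^2$ up to the factor $1+O(c^{1/7})$.

For the remaining indices both $x_i$ and $x_i^0$ exceed $\eta_0/2$. The rank of $V$ is
$|I|$. By eigenvalue interlacing, $V$ changes the sum of $1/(x_i^2+\eta^2)$ over these
indices by at most $C|I|/\eta_0^2$, which is $O(c^{1/2})$ per site on average. The shift
of the energy by $\epsilon$ changes this sum by the relative amount $O(c^{1/6})$. Finally,
the exceptional event contributes at most $L\eta_+^3/\eta^2\le L\eta_+$ per site. Since
$\Pi$ is the average of $\sum_i1/(x_i^2+\eta^2)$ per site, (II) is proved.

Statement (III) requires only the inner part of the star. If $\Pi>c^{-1/2}$, there is
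nothing to prove. Otherwise use Eqs.~(\ref{Y})--(\ref{Y2}), which hold at any energy and
for any impurity potentials. They give $\langle Y_0\rangle\le Cc^{1/4}L$. With a
probability of at least $1/2$, the disc $\mathcal O$ is then free of impurities and
$Y_0\le c^{2/9}$.

Apply the construction following Eq.~(\ref{star}) with $v^2$ replaced by $v(v+w/2)$. It
gives a set $S\subset{\rm B}$ within the distance $Cw^{-1/2}\le r/4$ from the origin,
such that
\[
\Bigl|1-v(v+w/2)\sum_{b\in S}g(0,b)^2\Bigr|\le\kappa w,\qquad
|S|\le\frac{\ln\ln(1/w)}{\ln(3/2)}+C .
\]
Occupy $S$ by impurities with potentials $v_b\in[v,v+\kappa w]$. This multiplies the
probability of the configuration by at least $(\kappa c)^{|S|}$. Now
$G^S(0,0)=\sum_bv_bg(0,b)^2+O(|S|^2c^{2/9})$, and the error is $o(w)$. For a small
$\kappa$, the point $1/G^S(0,0)$ of the upper half--plane thus lies within $w/4$ of
$v+w/2$.

With a potential $v_0$ at the origin, the diagonal element of the GF becomes
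$[1/G^S(0,0)-v_0]^{-1}$. The integral of minus its imaginary part over
$v_0\in[v,v+w]$ equals the angle under which this interval is seen from the point
$1/G^S(0,0)$. The angle is at least $\pi/2$. Hence
$\rho_\eta\ge c(\kappa c)^{|S|}/(4w)\ge c^{\,n(w)}$, which proves (III).

To sum up, the domain around the Dirac point in which dilute impurities cease to act as
weak disorder is not exponentially narrow. For almost every potential its width is given
by Eq.~(\ref{main}). It is less than any power of $c$, and the host DOS survives at all
resolutions that are powers of $c$. The clusters responsible for the width contain a
number of impurities that grows without bound as $c\to0$, so a criterion built from the
single--site T--matrix does not detect them. The double logarithm comes from the
discreteness of the lattice and from the exact equality of the potentials. With a fixed
spread of the potentials, Eq.~(\ref{spread}) at $\eta=c^{\,n(w)+1/2}$ gives
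$\rho_\eta\ge c^{\,n(w)}/\pi$ at all energies near the node. This exceeds the nodal CPA
value by the factor $c^{-1/2+o(1)}$.

These results are asymptotic in $c$ at a fixed $v$. The constants have not been
optimized, and the concentrations at which the proofs apply are very small. Neither the
limit $v\to0$ at a fixed $c$ nor the rearranged spectrum above the critical concentration
is covered. For identical impurities, (I) bounds the product of the damping and the DOS.
It does not show that the damping reaches $\eta$ itself, or that the states inside the
domain are localized. These two questions, and the existence of a limit in
Eq.~(\ref{main}), are left open.

\end{document}
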